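# Quantitative testing is decidable for a Turing-complete π-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantitative testing compares concurrent processes by counting their runs against tests, up to permutation of independent transitions. This equivalence is shown to be decidable for the πI-calculus with mixed choice, name generation and guarded recursion, as long as the two terms being compared contain no restriction operator. That calculus is Turing-complete, and a few outermost restrictions make the problem undecidable. Decidability also holds with free outputs and separate choice. The proof reduces testing to the vanishing of a polynomial along a symmetric recurrence in infinitely many variables. Hilbert's basis theorem is not available there, and it is replaced by a finiteness property of symmetric prime ideals at their generic point.

## 1 Introduction

Two processes are testing equivalent when no third process can tell them apart [DH84]. The definition is simple, but it rarely leads to an algorithm once processes have infinitely many states. May testing is already undecidable for basic parallel processes (BPP), which have recursion and parallel composition but neither communication nor name generation [Hir93, HKS09]. For the π-calculus, the classical decision procedures assume finite control [Dam97]. We know of two Turing-complete formalisms with a decidable behavioural equivalence, the higher-order calculus HOcore [LPSS11] and Petri nets with inhibitor arcs [CG21]. In both cases the equivalence is a strong bisimilarity.

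Beffara [Bef09, Bef11] refined testing by asking how many runs lead to success, where runs that differ only in the order of independent transitions count as one. This *quantitative testing* is non-interleaving, and his order algebras describe it by linear combinations of partial orders. That model covers finite terms, and [Bef11] names infinite behaviours as the next problem.

We show that quantitative testing of infinite behaviours is decidable far beyond the classical limits. We add guarded recursion with name parameters to the calculus of [Bef11], which is the πI-calculus [San96] with mixed choice. Scalars are rational, and the outcome of a term is the generating series of its runs by length. The main result is Theorem 4.9:

> *It is decidable whether two restriction-free terms have the same outcome against every test.*

Tests are arbitrary terms. Restriction-free terms still create names, since every action binds one, and they can simulate counter machines. Termination is therefore undecidable for the very terms whose equivalence is decided. Four further results delimit the theorem.

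- For terms that cannot diverge, the lengths of runs can be ignored: plain counting, as in [Bef11], gives the same equivalence (Theorem 4.6).
- Decidability holds for the π-calculus with free outputs, when choice is separate (Theorem 4.10).
- Outermost restrictions make the problem undecidable (Proposition 4.11).
- For restriction-free CCS over a fixed alphabet, where may testing is undecidable, the problem is solvable in randomised polynomial time (Proposition 4.12).

**Informal description.** The proof rests on two observations.

- A term without restriction cannot protect its communications, since each of them could have been intercepted by the test. Tests therefore reveal what the term does when its threads never talk to one another. More precisely, they reveal in how many ways such behaviours can be scheduled as sequences of *steps*, a step being a collection of simultaneous actions. These numbers in turn determine all outcomes.
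- Threads that do not talk evolve independently. The numbers above thus obey a polynomial recurrence, with a variable for each thread and each tuple of names that it may hold. Equivalence means that a given polynomial vanishes along this recurrence. We certify this by finitely many equations that are invariant outside some hypersurfaces, together with a check that finitely many steps suffice to leave these hypersurfaces. A single step can act on any number of names at once, and this is where non-interleaving is used.

**Outline.** Section 2 develops the linear algebra of plays and shows that internal communication can be inverted. Section 3, which is independent of it, proves that vanishing is decidable for symmetric polynomial systems. Section 4 applies both to process calculi.

**Future work.** The general procedure searches for a certificate, and we have no bound on its complexity. We do not know whether Theorem 3.6 holds when steps are restricted to single actions. Theorem 4.10 does not cover mixed choice or name comparison inside the tested terms. The other goal stated in [Bef11], a model of differential linear logic, is not addressed here.

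**Related work.** Section 2 builds on Beffara's theorem that weak orders form a basis of the order algebra over a ring [Bef11], in the explicit form given by Stanley's reciprocity theorem. The tests of Lemma 4.5 adapt his implementation of traces [Bef09]. The resulting semantics is a weighted relative of step failures [TV89]. Laird [Lai16] gives a fully abstract weighted model of a calculus of solos, which has no prefixing. The effect of restriction on decidability has a precedent in HOcore [LPSS11].

The closest decidability results concern weighted automata. Bojańczyk, Klin and Moerman [BKM21] decide equivalence of weighted register automata, which have names but no parallelism. Over equality atoms and rational weights, this is essentially the linear case of Theorem 3.6. Clemente [Cle24] decides equivalence of weighted BPP, which have parallelism but no names. He observes interleavings where we observe steps, so neither theorem contains the other. Like the work on polynomial automata [BDSW17], his method uses chains of ideals. Ghosh and Lasota [GL24] and Ghosh and Lopez [GL25] extend such methods to polynomial rings that are Noetherian up to symmetry. That hypothesis fails when variables carry two indices, and ideal membership is then undecidable [GL25]. Our variables carry any number of indices.

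Proposition 3.4 transposes Ritt's characteristic sets [Rit50], a standard tool for zero tests in differential algebra [DL84], to the symmetric group. Hillar and Martín del Campo [HM13] proved a similar finiteness after localisation for lattice ideals, and we use their ordering of tuples.

## 2 Plays and steps

### 2.1 Plays and contractions

A play records the actions that a term has performed, their causal order, and the actions that it still offers at the end. We start with the last item.

**Definition 2.1.** Let $\mathcal R$ be the set of the four subsets of $\{+,-\}$. For $A,A'\in\mathcal R$, set $A\cdot A':=A\cup A'$ if no polarity in $A$ has its opposite in $A'$, and $A\cdot A':=\bot$ otherwise. With $\bot$ absorbing, $\mathcal R\cup\{\bot\}$ is a commutative monoid with unit $\emptyset$.

An element of $\mathcal R$ lists the polarities offered on a name. The product of the offers of several threads is $\bot$ exactly when two distinct threads can synchronise on that name.

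**Definition 2.2.** A *play* $p$ over a set of names $N$ consists of

- a finite set $E_p$ of *events*, whose cardinal $|p|$ is the *size* of $p$,
- a *polarity* $\mathrm{pol}:E_p\to\{+,-\}$ and a *subject* $\mathrm{sub}:E_p\to N\uplus E_p$,
- a *readiness* $r_p:N\uplus E_p\to\mathcal R\cup\{\bot\}$,
- a strict partial order $<_p$ on $E_p$ such that $\mathrm{sub}(e)<_p e$ whenever $\mathrm{sub}(e)$ is an event.

The play is *live* if $r_p$ never takes the value $\bot$. Its *shape* is obtained by forgetting $<_p$. The play $p\otimes q$ is the disjoint union of $p$ and $q$, with readiness $r_p(x)\cdot r_q(x)$ at $x\in N$.

Each event also stands for the name that it creates. Isomorphisms of plays and shapes fix $N$ pointwise. A play over $N$ is regarded as a play over any larger set, with readiness $\emptyset$ on the new names.

**Definition 2.3.** Let $M$ be a set of disjoint pairs of events of $p$. For $x,y\in N\uplus E_p$, write $x\approx y$ if $x=y$ or $\{x,y\}\in M$. The *graph* of $M$ has vertex set $E_p/{\approx}$, and an edge from the class of $e$ to that of $f$ whenever $e<_pf$. We call $M$ a *contraction* of $p$ if

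- (C1) paired events have opposite polarities and $\approx$-related subjects,
- (C2) an event is paired whenever its subject is paired,
- (C3) the graph of $M$ is acyclic (loops count as cycles),
- (C4) the product of $r_p$ over each class of $\approx$ is not $\bot$.

It is *total* if every event is paired. The play $p/M$ consists of the unpaired events, with the restrictions of $\mathrm{pol}$, $\mathrm{sub}$ and $r_p$, ordered by reachability in the graph of $M$.

The pairs are communications. By (C2), subjects of unpaired events are unpaired, so $p/M$ is indeed a play. Only live plays have contractions, and each of them has the empty one.

**Lemma 2.4.** *Let $M$ be a contraction of $p$, and let $M'$ be a set of disjoint pairs of events of $p/M$. Then $M'$ is a contraction of $p/M$ if and only if $M\cup M'$ is a contraction of $p$.*

*Proof.* The subject of an event of $p/M$ is not paired by $M$. Hence each of (C1), (C2) and (C4) for $M\cup M'$ splits into the same condition for $M$, which holds, and the same condition for $M'$. A cycle in the graph of $M\cup M'$ cannot stay among the pairs of $M$. Cutting it at its other vertices gives a cycle in the graph of $M'$. Conversely, a cycle in the graph of $M'$ expands into one in the graph of $M\cup M'$. ∎

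**Definition 2.5.** Let $\Gamma(p,q)$ be the number of total contractions of $p\otimes q$. Let $\Gamma_0(p,q)$ count those with no pair inside $q$, and let $\langle p,q\rangle$ count those with no pair inside $p$ or inside $q$.

Note that $\langle p,q\rangle=0$ unless $|p|=|q|$, and that in this case $\Gamma_0(p,q)=\langle p,q\rangle$.

**Lemma 2.6.** *With $M$ ranging over the contractions of $q$ in the first sum, and over those of $p$ in the second,*
$$\Gamma(p,q)=\sum_M\Gamma_0(p,q/M),\qquad \Gamma_0(p,q)=\sum_M\langle p/M,q\rangle .$$

*Proof.* All terms vanish unless $p\otimes q$ is live, so assume that it is. Given a total contraction of $p\otimes q$, let $M$ be its set of pairs inside $q$. It satisfies (C1), (C3) and (C4) in $q$. Suppose the subject of $e$ is paired by $M$. The partner of $e$ has its subject in the same pair, so it belongs to $q$. This proves (C2), so $M$ is a contraction of $q$.

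Every contraction $M$ of $q$ is also one of $p\otimes q$, with quotient $p\otimes(q/M)$. Lemma 2.4 now gives the first formula. The second is proved in the same way, using the pairs inside $p$. ∎

### 2.2 Step plays

A *weak order* on a finite set $E$ is a relation $w=\{(e,f):\tau(e)<\tau(f)\}$ for some $\tau:E\to\mathbb N$. The non-empty fibres of $\tau$ are its *levels*. We write $h(w)$ for their number and set $\mathrm{sgn}(w):=(-1)^{|E|-h(w)}$. Square brackets around a statement denote its truth value, $0$ or $1$.

**Lemma 2.7.** *Let $\prec$ be a relation, $<$ a strict order and $w$ a weak order on $E$. With $w'$ ranging over weak orders,*
$$[\prec\text{ is acyclic}]=\sum_{w'}\mathrm{sgn}(w')\,[{\prec}\subseteq w'],\tag{1}$$
$$[{<}\subseteq w]=\sum_{w'\supseteq w}\mathrm{sgn}(w')\,[{<}\cup w'\text{ is acyclic}].\tag{2}$$

*Proof.* Let $\Omega(m)$ and $\bar\Omega(m)$ count the weakly and the strictly monotone maps from $(E,<)$ to $\{1,\dots,m\}$. Stanley's reciprocity theorem [Sta70] states that these are polynomials with $\bar\Omega(-m)=(-1)^{|E|}\Omega(m)$. The relation ${<}\cup w'$ is acyclic exactly when the level function of $w'$ is weakly monotone. Grouping maps by the weak order that they induce, we get
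$$\bar\Omega(m)=\sum_{w'}[{<}\subseteq w']\binom m{h(w')},\qquad \Omega(m)=\sum_{w'}[{<}\cup w'\text{ is acyclic}]\binom m{h(w')}.$$
Evaluate at $m=-1$, using $\Omega(1)=1$ and $\bar\Omega(1)=[{<}\text{ is empty}]$. This gives (1) for strict orders, and (2) when $w$ has one level.

An acyclic relation can be replaced by its transitive closure in (1), and a cyclic one lies in no weak order. In (2), both sides vanish unless the level function of $w$ is weakly monotone. If it is, both sides factor as products over the levels of $w$. ∎

From now on, the plays on the left of $\Gamma$ are over a fixed finite set $N$.

**Definition 2.8.** A *step play* is a live play $t$ whose order is a weak order. For a play $p$, let $\mathrm{st}_t(p)$ be the number of isomorphisms $\theta$ from the shape of $p$ to that of $t$ such that $\theta(<_p)\subseteq{<_t}$.

A *series* is a formal sum $U=\sum_i\lambda_ip_i$ with rational coefficients and finitely many terms of each size. Its part of size $n$ is written $U_n$, and functions of plays are extended linearly. The series is *null* if $\mathrm{st}_t(U)=0$ for every step play $t$.

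So $\mathrm{st}_t(p)$ counts the ways to schedule $p$ as the sequence of steps $t$.

Let $\Psi$ be an isomorphism-invariant function from plays to a rational vector space that vanishes on non-live plays. We call $\Psi$ *stepwise* if for each live shape $F$ there are coefficients $a_w$, indexed by the weak orders on $F$, such that $\Psi(p)=\sum_wa_w[{<_p}\subseteq w]$ for all plays $p$ of shape $F$.

**Lemma 2.9.** *If $\Psi$ is stepwise and $U$ is null, then $\Psi(U_n)=0$ for every $n$.*

*Proof.* We may drop the weak orders $w$ for which $(F,w)$ is not a play, since they contain no $<_p$. Let the shape of $p$ be isomorphic to $F$. Summing over all isomorphisms gives $|\mathrm{Aut}\,F|\,\Psi(p)=\sum_wa_w\,\mathrm{st}_{(F,w)}(p)$. The right-hand side vanishes for plays of other shapes. Hence, on plays of size $n$, $\Psi$ is a combination of the functions $\mathrm{st}_t$. ∎

**Proposition 2.10.** *Let $U$ be a series over $N$.*

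*(a) If $U$ is null, then $\Gamma(U_n,q)=\Gamma_0(U_n,q)=0$ for every $n$ and every play $q$ over any set containing $N$.*

*(b) If $\langle U,q\rangle=0$ for every play $q$ over $N$, then $U$ is null.*

*Proof.* (a) Fix $q$ and the shape of $p$. Conditions (C1), (C2), (C4) and the absence of pairs inside $q$ do not involve $<_p$. For a pairing $M$ that satisfies them, apply (1) to the graph of $M$. In each term, the condition on $<_p$ is that it be contained in the weak order pulled back to $E_p$. Thus $\Gamma(\cdot,q)$ and $\Gamma_0(\cdot,q)$ are stepwise, and Lemma 2.9 applies.

(b) Let $t$ be a step play, $w\supseteq{<_t}$ a weak order, and $r:N\uplus E_t\to\mathcal R$ a map. Let $q_{w,r}$ be $t$ with its polarities reversed, its order replaced by $w$, and its readiness replaced by $r$. Set $\gamma(A,A'):=[A\cdot A'\neq\bot]$. For a live play $p$,
$$\langle p,q_{w,r}\rangle=\sum_\theta\,[\theta(<_p)\cup w\text{ is acyclic}]\prod_{x\in N\uplus E_p}\gamma\bigl(r_p(x),r(\theta x)\bigr),\tag{3}$$
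where $\theta$ ranges over the bijections $E_p\to E_t$, extended by the identity on $N$, that preserve polarities and subjects.

Up to the order of its columns, $\gamma$ is the tensor square of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, so it has an inverse matrix $\gamma^{-1}$. Multiply (3) by $\mathrm{sgn}(w)\prod_{x\in N\uplus E_t}\gamma^{-1}(r(x),r_t(x))$ and sum over $r$ and $w$. The sum over $r$ gives $[r_p=r_t\circ\theta]$. By (2), the sum over $w$ gives $[\theta(<_p)\subseteq{<_t}]$. So $\mathrm{st}_t$ is a finite linear combination of the functions $\langle\cdot,q_{w,r}\rangle$. ∎

### 2.3 Inverting internal communication

A test measures $\Gamma$, which includes the communications inside each side. We now recover $\langle\cdot,\cdot\rangle$ from it.

**Definition 2.11.** A series $\sum_i\lambda_ip_i$ is *tame* if, for each $n$, there are finitely many pairs $(i,M)$ such that $M$ is a contraction of $p_i$ with $|p_i/M|=n$.

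For a tame series, $\Gamma(U,q)$ and $\Gamma_0(U,q)$ are finite sums, by Lemma 2.6.

**Proposition 2.12.** *A series $U$ over $N$ is null in each of the following cases.*

*(a) $\Gamma(U_n,q)=0$ for every $n$ and every play $q$ over $N$.*

*(b) $U$ is tame and $\Gamma(U,q)=0$ for every play $q$ over $N$.*

*Proof.* For live $q$, Lemma 2.6 writes $\Gamma(\cdot,q)$ as $\Gamma_0(\cdot,q)$ plus terms $\Gamma_0(\cdot,q')$ with $|q'|<|q|$. By induction on $|q|$, each hypothesis therefore holds with $\Gamma_0$ in place of $\Gamma$.

(a) Taking $n=|q|$ gives $\langle U,q\rangle=0$, and Proposition 2.10(b) applies.

(b) Define $\Delta p:=\sum_{M\neq\emptyset}p/M$, where $M$ ranges over contractions. By Lemma 2.4, $\Delta$ maps tame series to tame series. By Lemma 2.6, $\langle U+\Delta U,q\rangle=\Gamma_0(U,q)=0$ for all $q$, so $U+\Delta U$ is null.

If $V$ is tame and null, then Proposition 2.10(a) gives
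$$\langle\Delta V,q\rangle=\sum_{n>|q|}\Gamma_0(V_n,q)=0,$$
so $\Delta V$ is null too. Hence $\Delta^kU+\Delta^{k+1}U$ is null for every $k$, and $\mathrm{st}_t(U)=(-1)^k\mathrm{st}_t(\Delta^kU)$.

By Lemma 2.4, each term of $\Delta^kU$ comes from a contraction of some $p_i$ with at least $k$ pairs. By tameness, no term has size $|t|$ when $k$ is large. So $\mathrm{st}_t(U)=0$. ∎

## 3 Symmetric polynomial systems

### 3.1 Systems and their ideals

Let $\mathfrak S$ be the group of permutations of $\mathbb N$. An *indexed set* is a finite disjoint union of powers $\mathbb N^k$, with $\mathfrak S$ acting on all indices at once. Products of indexed sets have finitely many orbits.

**Definition 3.1.** A *symmetric system* consists of

- indexed sets $\mathcal X$ of *variables* and $\Lambda$ of *labels*,
- an $\mathfrak S$-invariant map $\mathrm{ev}:\mathcal X\to\mathbb Q$, extended to a ring morphism on $\mathbb Q[\mathcal X]$,
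- an $\mathfrak S$-equivariant map $\delta:\Lambda\times\mathcal X\to\mathbb Q[\mathcal X]$.

It is given finitely by the values of $\mathrm{ev}$ and $\delta$ on representatives of the orbits. A *step* is a finite multiset $S$ of labels. The operators $D_S$ on $\mathbb Q[\mathcal X]$ are defined by substituting
$$X\longmapsto X+\sum_{\ell\in\Lambda}y_\ell\,\delta(\ell,X)$$
for every variable $X$ of a polynomial $f$, and writing the result as $\sum_Sy^S\,D_Sf$.

Thus $D_\emptyset$ is the identity, $D_Sf=0$ when $|S|>\deg f$, and $\sigma D_Sf=D_{\sigma S}\,\sigma f$ for $\sigma\in\mathfrak S$. Since substitution is a ring morphism,
$$D_S(fg)=\sum_{S'+S''=S}D_{S'}f\cdot D_{S''}g.\tag{4}$$
With indeterminates $y_{i,\ell}$ for $i\geq1$ and $\ell\in\Lambda$, define the formal power series
$$\Phi_n(f):=\sum_{S_1,\dots,S_n}\mathrm{ev}(D_{S_n}\cdots D_{S_1}f)\;y_1^{S_1}\cdots y_n^{S_n}.$$
By (4), $\Phi_n$ is a ring morphism. We have $\Phi_0=\mathrm{ev}$. If $\Phi_n^+$ denotes $\Phi_n$ with each $y_{i,\ell}$ renamed to $y_{i+1,\ell}$, then
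$$\Phi_{n+1}(X)=\Phi_n^+(X)+\sum_\ell y_{1,\ell}\,\Phi_n^+(\delta(\ell,X)).\tag{5}$$
Set $I_n:=\ker\Phi_n$ and $I:=\bigcap_nI_n$. Our aim is to decide membership in $I$. An ideal is called *symmetric* if it is stable under $\mathfrak S$.

For a polynomial $f$, the steps of size at most $\deg f$ fall into finitely many orbits under the permutations that fix the indices occurring in $f$. Let $\Sigma(f)$ be a computable set of representatives of these orbits.

**Lemma 3.2.** *The $I_n$ form a decreasing chain of symmetric prime ideals, and membership in $I_n$ is decidable uniformly in $n$. The ideal $I$ is symmetric, prime, and stable under every $D_S$.*

*Proof.* Formal power series over $\mathbb Q$ in any set of indeterminates form an integral domain, so $I_n$ is prime. Symmetry follows from equivariance. By definition,
$$f\in I_{n+1}\iff D_Sf\in I_n\text{ for all }S.\tag{6}$$
Taking $S=\emptyset$ shows that the chain decreases. By symmetry it is enough to check $S\in\Sigma(f)$, so (6) is an algorithm. It also shows that $I$ is stable under $D_S$. Finally, the intersection of a chain of primes is prime. ∎

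**Example 3.3.** The chain need not stabilise. Take variables $X(a,b)$ and $Y(b)$, labels $a\in\mathbb N$, and $\mathrm{ev}=0$ on variables. Set $\delta(a,X(a,b))=Y(b)$ and $\delta(b,Y(b))=1$, all other values being $0$. Then
$$\Phi_n(X(a,b))=\sum_{i<j\le n}y_{i,a}\,y_{j,b}.$$
This matrix has rank less than $n$, so the $n\times n$ minors of $X$ lie in $I_n$. They do not lie in $I_{2n}$, where the matrix can be specialised to a unitriangular one.

### 3.2 Finiteness at the generic point

For $G\subseteq\mathbb Q[\mathcal X]$, let $(G)_{\mathfrak S}$ be the ideal generated by all translates of elements of $G$. Symmetric ideals need not have this form with $G$ finite. For prime ideals, they do after localisation.

**Proposition 3.4.** *Let $\mathcal X$ be an indexed set and $\mathfrak p$ a symmetric prime ideal of $\mathbb Q[\mathcal X]$. There is a finite set $G\subseteq\mathfrak p$ such that every $f\in\mathfrak p$ satisfies $hf\in(G)_{\mathfrak S}$ for some $h\notin\mathfrak p$.*

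*Proof.* Order the variables first by their largest index, with variables that have no index coming first. Break ties by their component in $\mathcal X$, then lexicographically. Every variable has finitely many predecessors, and strictly increasing maps $\pi:\mathbb N\to\mathbb N$ preserve the order. Such a map agrees with a permutation on any finite set, so $\pi g\in\mathfrak p$ if and only if $g\in\mathfrak p$.

Let $L$ be the fraction field of $\mathbb Q[\mathcal X]/\mathfrak p$. Call a variable $X$ *dependent* if its image in $L$ is algebraic over the subfield generated by the smaller variables. Call $g$ a *witness* for $X$ if
$$g\in\mathfrak p,\qquad g\text{ involves only variables }\le X,\qquad \partial g/\partial X\notin\mathfrak p.$$
Every dependent variable has a witness. Indeed, take its minimal polynomial and clear denominators; the derivative is non-zero in $L$ because the characteristic is zero. If $g$ is a witness for $X$ and $\pi$ is strictly increasing, then $\pi g$ is a witness for $\pi X$.

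A variable is determined by its component, the order pattern of its indices, and the vector $(b_1,b_2-b_1,\dots,b_m-b_{m-1})$, where $b_1<\dots<b_m$ are its distinct indices. We have $X'=\pi X$ for some strictly increasing $\pi$ exactly when the components and patterns agree and the vector of $X'$ dominates that of $X$. By Dickson's lemma, there are finitely many dependent variables of which all others are images. Let $G$ consist of one witness for each of them. Then every dependent variable $X$ has a witness $g_X$ that is a translate of an element of $G$.

Now let $f\in\mathfrak p$. Let $\mathcal A$ be the polynomial ring on a finite initial segment of the variables that contains those of $f$. Set $\mathfrak q:=\mathfrak p\cap\mathcal A$, and let $X_1<\dots<X_c$ be the dependent variables of the segment. The other variables form a transcendence basis of the fraction field $\kappa$ of $\mathcal A/\mathfrak q$. Hence $\mathfrak q$ has height $c$, and $\mathcal A_{\mathfrak q}$ is a regular local ring of dimension $c$.

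Let $\mathfrak m$ be its maximal ideal. The derivations $\partial/\partial X_j$ induce $\kappa$-linear forms on $\mathfrak m/\mathfrak m^2$. The matrix $(\partial g_{X_i}/\partial X_j)$ is triangular, and its diagonal entries are non-zero in $\kappa$. So the $g_{X_i}$ are linearly independent in $\mathfrak m/\mathfrak m^2$, which has dimension $c$. By Nakayama's lemma they generate $\mathfrak m$. Therefore $hf\in(g_{X_1},\dots,g_{X_c})$ for some $h\in\mathcal A\setminus\mathfrak q$. ∎

The proof gives no way to compute $G$, and it will be enough to guess it.

### 3.3 Certificates

**Definition 3.5.** A *certificate* for $f$ consists of an integer $n$, a finite set $G\subseteq I_n$ that contains $f$ and, for each $g\in G$ and each $S\in\Sigma(g)$, a polynomial $h\notin I_n$ with an explicit expression of $h\cdot D_Sg$ as an element of $(G)_{\mathfrak S}$.

A certificate is a finite object, and its validity is decidable by Lemma 3.2.

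**Theorem 3.6.** *A polynomial belongs to $I$ if and only if it has a certificate. Consequently, given a symmetric system and a polynomial $f$, it is decidable whether $f\in I$.*

*Proof.* Let $f\in I$. Apply Proposition 3.4 to $I$ and add $f$ to the resulting set $G$. For $g\in G$ and $S\in\Sigma(g)$ we have $D_Sg\in I$, so $h\cdot D_Sg\in(G)_{\mathfrak S}$ for some $h\notin I$. Only finitely many polynomials $h$ are needed, so they all lie outside $I_n$ for large $n$. This is a certificate.

Conversely, given a certificate, set
$$J:=\{\,g\in\mathbb Q[\mathcal X] : hg\in(G)_{\mathfrak S}\text{ for some }h\notin I_n\,\}.$$
Since $I_n$ is a symmetric prime containing $G$, the set $J$ is a symmetric ideal contained in $I_n$. For the same reason, $hg\in J$ with $h\notin I_n$ implies $g\in J$.

By the certificate and by symmetry, every $D_S$ maps every translate of an element of $G$ into $J$. By (4), it maps all of $(G)_{\mathfrak S}$ into $J$.

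Let $g\in J$, with $hg\in(G)_{\mathfrak S}$ and $h\notin I_n$. We prove $D_Sg\in J$ by induction on $|S|$. By (4),
$$h\cdot D_Sg=D_S(hg)-\sum_{S'+S''=S,\ S'\neq\emptyset}D_{S'}h\cdot D_{S''}g.$$
The right-hand side is in $J$, so $D_Sg\in J$.

Thus $J$ is stable under all the $D_S$, and $J\subseteq I_n\subseteq\ker\mathrm{ev}$. It follows that $J\subseteq I$, and in particular $f\in I$.

To decide membership, search in parallel for a certificate and for an $n$ with $f\notin I_n$. Exactly one search succeeds. ∎

When there are no indices, no search is needed.

**Proposition 3.7.** *If $\mathcal X$ is finite with $d$ elements, then $I=I_d$.*

*Proof.* By (6), the chain is constant as soon as two consecutive terms agree. A chain of primes in $\mathbb Q[\mathcal X]$ has at most $d$ strict inclusions. ∎

## 4 Application to process calculi

### 4.1 Quantitative testing with recursion

**Definition 4.1.** Branchings and terms are given by
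$$B::=\sum_{i=1}^m u_i^{\varepsilon_i}(x_i).P_i\qquad\qquad P,Q::=\lambda\ \ \big|\ \ B\ \ \big|\ \ (P\mid Q)\ \ \big|\ \ (\nu x)P\ \ \big|\ \ K\langle\vec u\rangle$$
where $m\ge1$, $\varepsilon_i\in\{+,-\}$ and $\lambda\in\mathbb Q$. The action $u^\varepsilon(x)$ has subject $u$ and binds $x$. A term comes with finitely many definitions $K(\vec x):=P_K$. The free names of $P_K$ are among $\vec x$, and every call in $P_K$ is under an action. A term is *restriction-free* if $\nu$ occurs neither in it nor in its definitions.

We write $u(x)$ and $\bar u(x)$ for the two polarities and omit unused bound names. Transitions are the standard ones. A branching fires one action and discards its other summands, and $(\nu x)$ blocks visible actions on $x$. Two parallel components that fire $u(x)$ and $\bar u(x)$ make an internal transition, after which they share the private name $x$.

Unfold all calls and rename bound names apart, so that a term becomes a possibly infinite tree. The occurrences of actions in this tree are its *locations*. They are ordered by prefixing, and each is identified with the name that it binds. An internal transition is labelled by the pair of locations that it fires.

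**Definition 4.2.** A *run* is a finite maximal sequence of internal transitions, taken up to reordering. Its *state* $s(\rho)$ is the product of the scalars that are not under an action in the term reached. The *outcome* of a term $T$ is
$$\lfloor T\rfloor:=\sum_{\rho\text{ run of }T}s(\rho)\,z^{|\rho|}\ \in\ \mathbb Q[[z]].$$
We write $P\simeq Q$ if $\lfloor P\mid R\rfloor=\lfloor Q\mid R\rfloor$ for every term $R$. A term is *divergence-free* if no sequence of transitions leads it to a term with an infinite sequence of internal transitions.

By guardedness, there are finitely many runs of each length. Two valid sequences are reorderings of each other exactly when they differ by permutations of independent transitions [Bef11, §4.1]. So for finite terms, the value of $\lfloor T\rfloor$ at $z=1$ is Beffara's outcome over $\mathbb Q$.

**Definition 4.3.** A *configuration* of $T$ is a finite set $c$ of locations, closed under prefixing, with at most one location in each branching. A subterm is *active* if all the locations that prefix it are in $c$. The *state* $s(c)$ is the product of the active scalars. A branching is *residual* if it is active and has no location in $c$.

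For a branching $B$, let $r_B(x)\in\mathcal R$ be the set of polarities of its summands with subject $x$. The play $[c]$, over the free and restricted names of $T$, has the elements of $c$ as events, ordered by prefixing. Its readiness is the product of the $r_B$ over the residual branchings $B$.

If $T$ is restriction-free, we set $U_T:=\sum_cs(c)\,[c]$. This series describes $T$ with all communication switched off.

**Lemma 4.4.** *The runs of $T$ correspond bijectively to the pairs $(c,M)$ where $c$ is a configuration and $M$ is a total contraction of $[c]$. Such a run has length $|c|/2$ and state $s(c)$. If $T$ is restriction-free and divergence-free, then $U_T$ is tame.*

*Proof.* A sequence of internal transitions fires a configuration $c$ and pairs its locations. Two names have been identified exactly when they are paired, which gives (C1). The sequence is a linear extension of the graph, which gives (C3). Conversely, under (C1) and (C3), every linear extension of the graph is a valid sequence. Indeed, when the turn of a pair comes, the locations that prefix it have been fired, including the binders of its subjects.

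The term reached is stuck if and only if no two residual branchings offer opposite actions on $\approx$-related names. A single branching cannot mention both names of a pair, since both would prefix it and they would be comparable. So being stuck is exactly (C4).

Suppose $T$ is restriction-free. In the same way, any contraction $M$ of $[c]$ arises from a sequence in which the unpaired events are visible transitions; their subjects are not private, by (C2). If $T$ is divergence-free, König's lemma leaves finitely many sequences with a given number of visible transitions. ∎

A configuration of $P\mid R$ is a pair of configurations of $P$ and $R$. Hence
$$\lfloor P\mid R\rfloor=\sum_{c,d}s(c)\,s(d)\,\Gamma([c],[d])\,z^{(|c|+|d|)/2}.\tag{7}$$

### 4.2 A step model

In this subsection and the next, $P$ and $Q$ are restriction-free, and $N$ is a finite set containing their free names. The *step semantics* of $P$ is the function
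$$[\![P]\!](t):=\mathrm{st}_t(U_P)$$
on step plays over $N$. We first show that every play can be used as a test.

**Lemma 4.5.** *For each live play $q$ over $N$ there are an integer $k$ and finite restriction-free terms $R_\lambda$, for $\lambda\in\mathbb Q$, with the following property. For every $P$, the outcome $\lfloor P\mid R_\lambda\rfloor$ is a polynomial in $\lambda$ whose coefficient of $\lambda^{|q|}$ is*
$$\sum_n\Gamma\bigl((U_P)_n,q\bigr)\,z^{k+(n+|q|)/2}.$$

*Proof.* Take a fresh name $v_{ef}$ for each pair $e<_qf$, and let $k$ be their number. For $x\in N\uplus E_q$, let $O_x:=\sum_{\varepsilon\in r_q(x)}x^\varepsilon.0$, or $O_x:=1$ if $r_q(x)=\emptyset$. For an event $e$ with predecessors $d_1,\dots,d_m$, define
$$T_e:=v_{d_1e}.\cdots.v_{d_me}.\;\mathrm{sub}(e)^{\mathrm{pol}(e)}(e).\Bigl(\lambda\mid O_e\mid\prod_{e<_qf}\bar v_{ef}.1\mid\prod_{\mathrm{sub}(f)=e}T_f\Bigr),$$
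where products are parallel compositions. Set $R_\lambda:=\prod_{x\in N}O_x\mid\prod_{\mathrm{sub}(e)\in N}T_e$. Call the location that binds $e$ a *main action*.

A configuration of $R_\lambda$ that fires some $O_x$ has state $0$. Any other has state $\lambda^j$, where $j$ is its number of main actions. If $j=|q|$, it contains every input $v_{ef}$, which a total contraction can only pair with $\bar v_{ef}$. So a single configuration $d$ contributes to the coefficient of $\lambda^{|q|}$. Its residual branchings are the $O_x$, and every total contraction contains the set $M_0$ of these $k$ pairs.

Map the main action $e$ to $e$, and the pair on $v_{ef}$ to $f$. Every edge in the graph of $M_0$ then either goes up in $<_q$ or follows the initial prefixes of one $T_f$. Moreover $e<_qf$ gives a path from $e$ to $f$. So $M_0$ is a contraction of $[d]$, and $[d]/M_0=q$. By Lemma 2.4, $\Gamma([c],[d])=\Gamma([c],q)$, and (7) concludes. ∎

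**Theorem 4.6.** *For restriction-free terms $P$ and $Q$, the following are equivalent:*

1. *$P\simeq Q$;*
2. *$\lfloor P\mid R\rfloor=\lfloor Q\mid R\rfloor$ for every finite restriction-free $R$;*
3. *$[\![P]\!]=[\![Q]\!]$.*

*If $P$ and $Q$ are divergence-free, their outcomes against finite tests are polynomials in $z$, and these conditions are also equivalent to:*

4. *$\lfloor P\mid R\rfloor$ and $\lfloor Q\mid R\rfloor$ agree at $z=1$ for every finite $R$.*

*Proof.* Let $U:=U_P-U_Q$, so that 3 means that $U$ is null. By (7) and Proposition 2.10(a), 3 implies 1. Clearly 1 implies 2. Assume 2. Two polynomials that agree at every rational $\lambda$ have the same coefficients, so Lemma 4.5 gives $\Gamma(U_n,q)=0$ for all $n$ and $q$. Proposition 2.12(a) then gives 3.

In the divergence-free case, $U_P$ and $U_Q$ are tame by Lemma 4.4. So (7) is a finite sum when $R$ is finite, and 1 implies 4. Assuming 4, Lemma 4.5 at $z=1$ gives $\Gamma(U,q)=0$ for all $q$. Proposition 2.12(b) then gives 3. ∎

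**Example 4.7.** The terms $a.1\mid b.1$ and $a.b.1+b.a.1$ are distinguished by the step play in which $a$ and $b$ are simultaneous. On the other hand, for every restriction-free $P$,
$$c.(a.P\mid b.1)+c.b.(P\mid a.1)+c.a.b.P\ \simeq\ c.(b.P\mid a.1)+c.a.(P\mid b.1)+c.b.a.P.$$
Configurations that contain at most one of the displayed $a$ and $b$ give the same plays on both sides. When both are fired at different times, each side runs $P$ once after $a$ and once after $b$. When they are simultaneous, each side runs $P$ once. In general the two sides have different causal orders, so $\simeq$ does not reduce to a comparison of plays.

### 4.3 The decision procedure

Consider the branchings that occur in $P$, $Q$ or their definitions, and all their instances under substitution of names. Up to injective renaming there are finitely many. Choose representatives, and enumerate the free names of each. We define a symmetric system as follows.

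The variables are the $X_{B,\varrho}(\eta)$, where $B$ is a representative, $\varrho:\mathrm{fn}(B)\to\mathcal R$, and $\eta:\mathrm{fn}(B)\to\mathbb N$ is the tuple of indices. The map $\eta$ need not be injective. The notation extends to other branchings through a chosen renaming. Intuitively, $\varrho$ guesses the final readiness of all the descendants of $B$.

Let $T$ be one of $P$, $Q$, a branching as above or one of its continuations. Unfold its top-level calls, so that it is a parallel composition of scalars, with product $\lambda$, and of branchings $B_1,\dots,B_m$. For a finite set $N'\supseteq\mathrm{fn}(T)$ and maps $\varrho:N'\to\mathcal R$ and $\eta:N'\to\mathbb N$, set
$$f(T,\varrho,\eta):=\lambda\sum_{\varrho_1\cdots\varrho_m=\varrho}\ \prod_{j=1}^mX_{B_j,\varrho_j}(\eta).$$
Here $\varrho_j$ ranges over the maps $N'\to\mathcal R$ that equal $\emptyset$ outside $\mathrm{fn}(B_j)$. In the $j$-th factor, $\varrho_j$ and $\eta$ are restricted to $\mathrm{fn}(B_j)$.

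The labels are the tuples $(a,\varepsilon,b,A)\in\mathbb N\times\{+,-\}\times\mathbb N\times\mathcal R$, with indices $a$ and $b$. Set
$$\mathrm{ev}(X_{B,\varrho}(\eta)):=[\varrho=r_B],$$
$$\delta\bigl((a,\varepsilon,b,A),X_{B,\varrho}(\eta)\bigr):=\sum f\bigl(T,\ \varrho[x\mapsto A],\ \eta[x\mapsto b]\bigr),$$
where the sum is over the summands $u^\varepsilon(x).T$ of $B$ with $\eta(u)=a$. This system is symmetric, and it is computable from $P$ and $Q$.

For a live play $p$ over $N'$ whose readiness on $N'$ is $\varrho$, define
$$W_n(p,\varrho,\eta):=\sum_{\tau,\beta}\ \prod_{e\in E_p}y_{\tau(e),\,(\beta(\mathrm{sub}\,e),\ \mathrm{pol}\,e,\ \beta(e),\ r_p(e))}.$$
Here $\tau:E_p\to\{1,\dots,n\}$ ranges over strictly monotone maps, and $\beta:N'\uplus E_p\to\mathbb N$ over extensions of $\eta$. For all other plays, set $W_n(p,\varrho,\eta):=0$.

**Lemma 4.8.** $\Phi_n(f(T,\varrho,\eta))=\sum_cs(c)\,W_n([c],\varrho,\eta)$, *where $c$ ranges over the configurations of $T$.*

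*Proof.* The sum is finite, since only finitely many configurations have height at most $n$. A configuration of $T$ is a tuple of configurations of the $B_j$, and its play is the product of theirs under $\otimes$. As $\Phi_n$ is a ring morphism, the statement for a given $n$ follows from the case of a single branching $B$.

We proceed by induction on $n$. For $n=0$ only the empty configuration contributes, and it gives $[\varrho=r_B]$.

For $n+1$, write $X$ for $X_{B,\varrho}(\eta)$. The terms in which no event has time $1$ sum to $\Phi_n^+(X)$. In any other term, the only event at time $1$ is the least location $e$ of $c$, which belongs to a summand $u^\varepsilon(x).T'$. The rest of $c$ is a configuration of $T'$, with times in $\{2,\dots,n+1\}$. Summing over this summand, over $b=\beta(e)$ and over the readiness $A$ of $e$ gives $\sum_\ell y_{1,\ell}\Phi_n^+(\delta(\ell,X))$. The total is the right-hand side of (5). ∎

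**Theorem 4.9.** *Quantitative testing equivalence is decidable for restriction-free terms of the πI-calculus with mixed choice and guarded recursion.*

*Proof.* Fix an injection $\eta:N\to\mathbb N$. We claim that $[\![P]\!]=[\![Q]\!]$ if and only if
$$f(P,\varrho,\eta)-f(Q,\varrho,\eta)\in I\qquad\text{for each of the finitely many }\varrho:N\to\mathcal R.\tag{8}$$
The result then follows from Theorems 4.6 and 3.6.

The function $W_n(\cdot,\varrho,\eta)$ is stepwise, because the order of $p$ enters only through the monotonicity of $\tau$. So $[\![P]\!]=[\![Q]\!]$ implies (8), by Lemmas 2.9 and 4.8.

Conversely, let $t$ be a step play with level function $\tau_0:E_t\to\{1,\dots,n\}$. Let $\varrho$ be its readiness on $N$, and let $\beta_0:N\uplus E_t\to\mathbb N$ be an injection that extends $\eta$. Let $m_t$ be the monomial that $(\tau_0,\beta_0)$ contributes to $W_n(t,\varrho,\eta)$.

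A pair $(\tau,\beta)$ contributes $m_t$ to $W_n(p,\varrho,\eta)$ exactly when $\theta:=\beta_0^{-1}\circ\beta$ is an isomorphism of shapes and $\tau=\tau_0\circ\theta$. So the coefficient of $m_t$ in $W_n(p,\varrho,\eta)$ is $\mathrm{st}_t(p)$. By Lemma 4.8, its coefficient in $\Phi_n(f(P,\varrho,\eta))$ is $[\![P]\!](t)$, and likewise for $Q$. Hence (8) implies $[\![P]\!]=[\![Q]\!]$. ∎

### 4.4 Free outputs

We now read $u(x)$ as an input and $\bar u(x)$ as the output of a fresh name, and add free outputs $\bar u\langle v\rangle.P$, of negative polarity. An input synchronises with either kind of output. Call a term *admissible* if it is restriction-free and each of its branchings has a single polarity.

Tests are arbitrary terms of the extended calculus. They may also contain conditionals "if $u=v$ then $R$ else $R'$", which are resolved without a transition when they become active. Outcomes and $\simeq$ are defined as before.

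**Theorem 4.10.** *For admissible terms of the π-calculus with guarded recursion, $\simeq$ is decidable.*

*Proof.* The *names* of a play are now the elements of $N$ and its binding events. Subjects are names, and readiness is defined on names. Each event also has an *object*. A binding event is its own object. The object of a free output is the name sent, which is in $N$ or is an earlier binding event. Isomorphisms preserve objects.

For admissible terms, readiness takes its values in $\mathcal R':=\{\emptyset,\{+\},\{-\}\}$ or is $\bot$. We restrict step plays to readiness in $\mathcal R'$ and define $[\![P]\!]$ as before. Lemma 2.9 is unchanged.

*Equality of step semantics is decidable.* Add labels $(a,b)$ for free outputs. Let $\delta((a,b),X_{B,\varrho}(\eta))$ be the sum of the $f(T,\varrho,\eta)$ over the summands $\bar u\langle v\rangle.T$ of $B$ with $\eta(u)=a$ and $\eta(v)=b$. In $W_n$, the map $\beta$ is defined on names, and a free output $e$ contributes the factor $y_{\tau(e),(\beta(\mathrm{sub}\,e),\beta(\mathrm{obj}\,e))}$.

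The proofs of Lemma 4.8 and of criterion (8) apply with one change. The coefficient of $m_t$ is now $\mathrm{st}_t(p)$ divided by the number of permutations of the free outputs of $t$ that preserve subjects, objects and levels. This number depends only on $t$.

*Equal step semantics imply $P\simeq Q$.* A run of $P\mid R$ is given by configurations $c$ and $d$, where $d$ selects a branch of each active conditional, and by a pairing $M$ of all their inputs with all their outputs. Let $\sim$ be the equivalence on names generated by identifying the objects of paired events. The conditions on $M$ are (C3) and the following:

- paired events have $\sim$-related subjects;
- the selected branches agree with $\sim$;
- no two residual branchings offer opposite actions on $\sim$-related names.

Since each branching of $P$ has a single polarity, the last condition depends on the residual branchings of $c$ only through the readiness of $[c]$. So, for fixed $d$, only (C3) involves more than the shape of $[c]$. As in Proposition 2.10(a), the number of runs is a stepwise function of $[c]$, and Lemma 2.9 applies.

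*$P\simeq Q$ implies equal step semantics.* Take a step play $t$, a weak order $w\supseteq{<_t}$, and a map $r$ from the names of $t$ to $\mathcal R'$. We build a test with one thread for each event and one final thread, linked by private channels that are used once each. Put $x_a:=a$ for $a\in N$. The thread of $e$ does the following:

1. It receives a name $x_d$ from the thread of each $d$ that precedes $e$ in $w$.
2. It performs its *main action*, the binding action on $x_{\mathrm{sub}(e)}$ with polarity opposite to that of $e$. This action binds $x_e$.
3. It sends $x_e$, in parallel, to the threads of all later events and to the final thread.

The final thread receives all the $x_e$. It checks that the $x_a$ are pairwise distinct for the names $a$ of $t$, and that $x_e=x_{\mathrm{obj}(e)}$ for every event $e$. On failure it becomes $0$. On success it becomes $\lambda$ in parallel with an offer $x_a^\varepsilon(y).0$ for each $a$ with $r(a)=\{\varepsilon\}$.

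The coefficient of $\lambda$ in the outcome collects the runs in which the check succeeds and no offer fires. These runs all have the same number $k$ of private communications.

In such a run, two main actions are never paired. Otherwise $x_e=x_{e'}$ for an input $e$ of $t$ and some $e'\neq e$. The check forces $\mathrm{obj}(e')=e$, so $e<_te'$, and the pair is on a cycle. Hence the run has length at least $k+|t|$. Equality holds exactly when the pairing of the main actions is a bijection $\theta:E_t\to c$, which we extend by the identity on $N$.

Assume equality. Then $P$ has received only fresh names, so distinct names of $[c]$ denote distinct channels, and $x_e$ denotes $\mathrm{obj}(\theta e)$. Let $a$ be a binding event of $t$, and suppose that $\theta a$ is a free output. Its object is not in $N$, by the check. So its object is a binding event $\theta e$ that precedes $\theta a$. Then $x_e=x_a$, so $\mathrm{obj}(e)=a$ and $a<_te$, which gives a cycle. Therefore $\theta$ maps names to names. The check now says that $\theta$ preserves objects, and the pairing says that it preserves polarities and subjects.

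Conversely, a bijection with these properties gives such a run exactly when $\theta(w)\cup{<_{[c]}}$ is acyclic and $r(a)\cdot r_{[c]}(\theta a)\ne\bot$ for all names $a$. So the coefficient of $\lambda z^{k+|t|}$ is the right-hand side of (3), for bijections that also preserve objects, summed over $c$ with weights $s(c)$. The restriction of $\gamma$ to $\mathcal R'$ has determinant $-1$. The inversion in the proof of Proposition 2.10(b) therefore expresses $[\![P]\!](t)$ as a fixed linear combination of these coefficients. ∎

### 4.5 Consequences

We return to the πI-calculus. The first statement shows that the decidable fragment has full computing power, and that its one syntactic limitation cannot be dropped.

**Proposition 4.11.** *It is undecidable whether a restriction-free term has a run. Moreover, $\simeq$ is undecidable for divergence-free terms of the form $(\nu\vec x)P$ with $P$ restriction-free.*

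*Proof.* We use the classical representation of a counter as a chain of processes [Mil89, BGZ09], in which the increment action itself now creates the link. Omitting the parameters $i,d,o$, define
$$Z:=i(a).(C\langle a\rangle\mid a.Z)+o.Z,\qquad C(a):=i(b).(C\langle b\rangle\mid b.C\langle a\rangle)+d.\bar a.1.$$
The value $0$ is represented by $Z$, and the value $n>0$ by $C\langle a_n\rangle\mid a_n.C\langle a_{n-1}\rangle\mid\dots\mid a_1.Z$. The action $i$ increments the counter. The action $d$, followed by one internal transition, decrements it. The action $o$ is offered only at zero.

Take two counters $Z_1$ and $Z_2$ on disjoint names. Translate the instructions of a two-counter machine as
$$L:=\bar i.L'\qquad\text{or}\qquad L:=\bar o.L'+\bar d.L'',$$
and translate the halting instruction as a scalar $\lambda$. If $L_0$ is the initial instruction, then $L_0\mid Z_1\mid Z_2$ simulates the machine deterministically. It has a run if and only if the machine halts, which is undecidable [Min67].

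Now prefix each non-halting instruction with an action on a new name $v$, and restrict the six names of the counters. The resulting term $T_\lambda$ is divergence-free. If the machine does not halt, $\lambda$ never becomes active, so $T_0\simeq T_1$. If it halts after $n$ instructions, the test $\bar v.\cdots.\bar v.1$ with $n$ actions gives a single run, of state $\lambda$. Hence $T_0\not\simeq T_1$. ∎

Without the restrictions, a test can impersonate the counters and drive the program along any of its branches. This is why undecidable termination is compatible with Theorem 4.9.

At the other end of the scale, a *CCS term over $N$* is a term in which bound names are unused and every definition has the parameter list $N$ and is called with that same list.

**Proposition 4.12.** *For each fixed finite set $N$, equivalence of restriction-free CCS terms over $N$ is in* coRP.

*Proof.* Only the variables $X_{B,\varrho}(\eta)$ for the fixed injection $\eta$ are needed. Since bound names are unused, $\delta$ does not depend on $b$ and vanishes unless $A=\emptyset$. We may therefore use a system with labels $N\times\{+,-\}$ and with a number $d$ of variables that is linear in the size of the input.

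By Proposition 3.7, criterion (8) asks whether $\Phi_d$ vanishes on $4^{|N|}$ given polynomials. Each $f(T,\varrho,\eta)$ is an iterated convolution over a fixed finite monoid, so it has an arithmetic circuit of polynomial size. By (5), composing $d$ layers of such circuits computes $\Phi_d$. Rational constants are handled by keeping numerators and denominators separately. Deciding whether an arithmetic circuit with integer constants computes the zero polynomial is in coRP [IM83]. ∎

These terms include BPP, for which may testing is undecidable [Hir93]. Counting runs up to independence thus replaces an undecidable equivalence by one that can be checked in randomised polynomial time.
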